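\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{claimproof}
 {\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\chiodd}{\chi_{\operatorname{odd}}}
\newcommand{\chis}{\chi_{\operatorname{s}}}
\newcommand{\rw}{\operatorname{rw}}
\newcommand{\lca}{\operatorname{lca}}

\title{Odd Chromatic Number is Polynomial in Rank-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{odd chromatic number} of a graph whose components all have even order is the least number of classes in a partition of its vertices into induced subgraphs with all degrees odd. We prove that it is bounded by a polynomial in the rank-width. Consequently it can be computed in FPT time parameterized by rank-width alone, which is believed to be impossible for the ordinary chromatic number. This answers questions of Belmonte and Sau, and of Belmonte, Harutyunyan, K\"ohler and Melissinos. We also show that a class closed under subgraphs has bounded odd chromatic number exactly when it has bounded star chromatic number, and we determine the odd chromatic number of line graphs up to a constant factor.
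\end{abstract}

\section{Introduction}

We say that a graph is \emph{odd} if it has only odd degrees, and \emph{even} if it has only even degrees. The study of partitions into such graphs starts with a theorem of Gallai (see \cite[Problem 5.17]{Lovasz}).

\begin{theorem}[Gallai]\label{thm:gallai}
The vertex set of any graph can be split into two sets inducing even subgraphs. It can also be split into a set inducing an even subgraph and a set inducing an odd subgraph.
\end{theorem}

Partitions in which every class induces an odd subgraph, called \emph{odd colourings}, behave very differently. Scott~\cite{Scott01} showed that one exists precisely when all components have even order. The least possible number of classes is the \emph{odd chromatic number} $\chiodd(G)$, and it can be arbitrarily large. Indeed, the neighbours of a vertex of degree two must lie in different classes, so the $1$-subdivision of a graph $H$ needs at least $\chi(H)$ colours. By contrast, a graph without isolated vertices always has one odd induced subgraph of linear order, as proved by Ferber and Krivelevich~\cite{FK}.

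This raises the problem of deciding which classes have bounded odd chromatic number. Belmonte and Sau~\cite{BS} proved boundedness for cographs and for graphs of bounded treewidth. Aashtab, Akbari, Ghanbari and Shidani~\cite{AAGS} treated planar and subcubic graphs. Belmonte, Harutyunyan, K\"ohler and Melissinos~\cite{BHKM} took up the problem in general, and added graphs of bounded degree, graphs of bounded modular-width and interval graphs.

The case of rank-width, which subsumes treewidth, modular-width and cographs, was left open in both \cite{BS} and \cite{BHKM}.

\begin{question}[\cite{BS,BHKM}]\label{q:main}
Is $\chiodd$ bounded by a function of the rank-width? Can it be computed in FPT time parameterized by rank-width alone?
\end{question}

Belmonte and Sau asked for a bound even for rank-width one, that is, for distance-hereditary graphs, and noted that membership in XP was also unknown. For proper colouring the answers are negative: cliques have rank-width one, and computing the chromatic number is W[1]-hard parameterized by clique-width, hence by rank-width~\cite{FGLS}.

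\medskip
\noindent\textbf{Our contribution.}
Our main result answers both parts of Question~\ref{q:main} positively. In Section~\ref{sec:rw} we prove that
\[
\chiodd(G)\le (10\rw(G))^5
\]
whenever all components of $G$ have even order. It follows that $\chiodd(G)$ can be computed in time $2^{O(\rw(G)^6)}n^{O(1)}$.

In Section~\ref{sec:star} we solve the classification problem for classes closed under subgraphs. We prove that $\chiodd(G)\le 8\chis(G)^2$, where $\chis$ is the star chromatic number. We deduce that, in such classes, $1$-subdivisions of graphs of large chromatic number are the only obstruction. In particular, every class of bounded expansion has bounded odd chromatic number.

Finally, it was suggested in~\cite{BHKM} that line graphs have bounded odd chromatic number. A short argument in Section~\ref{sec:line} shows that they do not, and that $\chiodd(L(H))=\Theta(\log\chi(H))$.

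\section{Preliminaries}

Graphs are finite and simple unless stated otherwise, and $[k]=\{1,\dots,k\}$. We write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. Classes of a partition may be empty. A graph is \emph{$k$-odd colourable} if it has an odd colouring with at most $k$ classes. A class of graphs has bounded odd chromatic number if $\chiodd$ is bounded on the members for which it is defined. Components can be coloured independently, so it is enough to prove upper bounds for connected graphs. We often use two standard facts: an odd graph has even order, and a graph that can be oriented with all out-degrees at most $d$ has chromatic number at most $2d+1$.

An \emph{odd star} with \emph{centre} $x$ is a set $\{x\}\cup S$, where $S\subseteq N(x)$ has odd size. The set $S$ need not be independent. The next lemma uses Theorem~\ref{thm:gallai} in the same way as the arguments on modules in~\cite{BHKM}.

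\begin{lemma}\label{lem:easy}
Let $G$ be a graph.
\begin{enumerate}[label=(\alph*)]
\item Let $x\in V(G)$ and let $Q\subseteq N(x)$ have even size. Suppose that no vertex outside $Q\cup\{x\}$ has a neighbour in $Q$. If $G-Q$ is $k$-odd colourable and $k\ge2$, then so is $G$.
\item If $V(G)$ is partitioned into odd stars, and every edge between two different stars joins their centres, then $G$ is $2$-odd colourable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), split $G[Q]$ into an even and an odd subgraph. Both have even order. Give the even one the colour of $x$, and the odd one any other colour.

For (b), colour the centres with two colours so that both colours induce even subgraphs. For each star $\{x\}\cup S$, split $G[S]$ into an even and an odd subgraph. The even one has odd order. Give it the colour of $x$, and give the odd one the other colour.
\end{proof}

\noindent\textbf{Rank-width.}
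A \emph{decomposition} of $G$ is a rooted binary tree $T$ whose leaves are the vertices of $G$. For a node $t$, let $V_t$ be the set of leaves in the subtree rooted at $t$. The \emph{width} of $T$ is the maximum, over all $t$, of the rank over $\mathbb F_2$ of the adjacency matrix between $V_t$ and $V(G)\setminus V_t$. The \emph{rank-width} $\rw(G)$ is the least width of a decomposition~\cite{OS}.

Fix a decomposition $T$ of width $r$ and a linear order on $V(G)$. The \emph{first} neighbour of a vertex in a set always refers to this order.

\begin{observation}\label{obs:rank}
Let $\{A,B\}=\{V_t,V(G)\setminus V_t\}$ for some node $t$.
\begin{enumerate}[label=(\alph*)]
\item Let $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\in B$. If $a_ib_i\in E(G)$ for all $i$, and $a_ib_j\notin E(G)$ for all $i<j$, then $m\le r$.
\item For $D\subseteq A$, at most $r$ vertices occur as the first neighbour in $D$ of a vertex of $B$.
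\end{enumerate}
\end{observation}

\begin{proof}
The vertices in (a) give a triangular submatrix with unit diagonal. For (b), apply (a) to the first neighbours in increasing order.
\end{proof}

\noindent\textbf{Subtrees.}
The \emph{depth} of a node is its distance from the root, and $\lca$ denotes the lowest common ancestor. A \emph{subtree} is any non-empty connected subgraph of $T$, and its \emph{top} is its node of least depth. A subtree \emph{crosses} $t$ if it contains the edge from $t$ to its parent. A family of subtrees has \emph{congestion at most $c$} if every node is crossed by at most $c$ members.

\begin{observation}\label{obs:congestion}
Consider a family of subtrees with congestion at most $c$, where $c\ge1$, whose one-node members are distinct leaves. Then every node lies in at most $3c$ members. If the members are listed by non-increasing depth of their tops, then each meets fewer than $3c$ later members. Hence the family splits into $3c$ subfamilies of pairwise disjoint subtrees.
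\end{observation}

\begin{proof}
An inner node is incident with at most three edges, and a leaf lies in at most $c+1$ members. A later member that meets a given one contains its top. The last assertion follows by greedy colouring.
\end{proof}

For $v\in V(G)$, let $\pi(v)$ be the path of $T$ from $v$ to $\lca(N[v])$. It crosses $t$ exactly when $v$ lies in $V_t$ and has a neighbour outside $V_t$. Moreover,
\begin{equation}\label{eq:meet}
\lca(u,v)\in\pi(u)\cap\pi(v)\qquad\text{for every }uv\in E(G).
\end{equation}
For $S\subseteq N(x)$, let $T(x,S)$ be the smallest subtree that contains $x$ and all paths $\pi(y)$ with $y\in S$. It crosses $t$ exactly when one of these paths crosses $t$, or when $x\in V_t$ and $S\not\subseteq V_t$.

\section{Graphs of bounded rank-width}\label{sec:rw}

This section is devoted to our main result.

\begin{theorem}\label{thm:main}
If all components of $G$ have even order, then $\chiodd(G)\le(10\rw(G))^5$.
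\end{theorem}

Throughout the proof, $G$ is connected and of even order, and $T$ is a decomposition of width $r=\rw(G)\ge1$.

We first build a spanning tree of $G$ whose stars have small congestion in $T$. We then dismantle $G$ along this spanning tree, one level at a time, beginning with the deepest. Small congestion controls the edges between the leaves of different stars. It does not control the edges from the leaves of one star to the centres of others, and these can make arbitrarily many stars pairwise adjacent. The main step, Lemma~\ref{lem:level}, shows that $r+1$ rounds of deleting odd subgraphs remove this difficulty. At the end we use congestion once more to reuse colours between levels.

We begin with the spanning tree. Related partitions into sets with a common neighbour appear in the work of Dvo\v{r}\'ak and Kr\'al'~\cite{DK} and of Distel~\cite{Distel}. Here we need the sets to be arranged in a single tree.

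\begin{lemma}\label{lem:tree}
The graph $G$ has a spanning tree, rooted at a vertex $v_0$, with the following property. If $P_x$ denotes the set of children of $x$, then $P_{v_0}=N(v_0)$ and the subtrees $T(x,P_x)$ have congestion at most $3r$.
\end{lemma}

\begin{proof}
Start with $W=\{v_0\}$ for any vertex $v_0$. While $W\ne V(G)$, choose an edge $xv$ with $x\in W$ and $v\notin W$ for which $\lca(x,v)$ has least depth. Put $P_x=N(x)\setminus W$ and add $P_x$ to $W$. Vertices that are never chosen as $x$ have no children.

If $T(x,P_x)$ crosses a node $t$, then one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $x\in V_t$ and $P_x\not\subseteq V_t$;
\item $x\notin V_t$ and $P_x\cap V_t\ne\emptyset$;
\item $\{x\}\cup P_x\subseteq V_t$, and some $y\in P_x$ has a neighbour $z\notin V_t$.
\end{enumerate}
A chosen vertex $x$ has no neighbour in a set $P_{x'}$ created after $P_x$. By Observation~\ref{obs:rank}(a), each of (i) and (ii) therefore holds for at most $r$ vertices $x$.

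Let $x_1,\dots,x_m$ satisfy (iii), listed in the order in which they were chosen, and let $y_j,z_j$ be witnesses for $x_j$. Consider the moment at which $x_j$ was chosen. The selected edge had both ends in $V_t$, so no edge leaving $W$ had exactly one end in $V_t$. Since $y_j\notin W$, this gives $z_j\notin W$. For $i<j$ we have $y_i\in W$, and so $y_iz_j\notin E(G)$. Observation~\ref{obs:rank}(a) yields $m\le r$.
\end{proof}

We fix this spanning tree, and call the non-empty sets $P_x$ \emph{broods}. They partition $V(G)\setminus\{v_0\}$.

The next lemma concerns a weaker parity condition, in which a vertex may see any colour an odd number of times. Bounded colourings of this kind were obtained, for much more general classes, by Davies, Hatzel, Knauer, McCarty and Ueckerdt~\cite{DHKMU}. We give a direct proof with a polynomial bound.

\begin{lemma}\label{lem:see}
Every set $D\subseteq V(G)$ has a colouring $\phi\colon D\to[10r^2]$ such that, whenever $N(y)\cap D\ne\emptyset$, some colour occurs an odd number of times in $N(y)\cap D$.
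\end{lemma}

\begin{proof}
We use induction on $|D|$. If $|D|\le4r^2$, we use distinct colours. Assume that $|D|>4r^2$. Define a graph $\Gamma$ on $D$ by joining the first two neighbours in $D$ of every vertex of $G$ that has at least two such neighbours.

We claim that $\chi(\Gamma)\le4r$. For a node $t$, let $Z_t$ consist of the first neighbours in $D\cap V_t$ of vertices outside $V_t$, and the first neighbours in $D\setminus V_t$ of vertices in $V_t$. Then $|Z_t|\le2r$ by Observation~\ref{obs:rank}(b), and $Z_t$ contains an end of every edge of $\Gamma$ that leaves $V_t$. Given $S\subseteq D$ with $|S|>2r$, take a deepest node $t$ with $|S\cap V_t|>2r$. Then $|S\cap V_t|\le4r$, and any vertex of $(S\cap V_t)\setminus Z_t$ has degree less than $4r$ in $\Gamma[S]$. So $\Gamma$ is $(4r-1)$-degenerate, which proves the claim.

Now take a deepest node $t$ with $|D\cap V_t|>4r^2$, so that $|D\cap V_t|\le8r^2$. The set $D\cap V_t$ contains $r+1$ vertices that are independent in $\Gamma$. By linear dependence, they have a non-empty subset $B$ in which every vertex outside $V_t$ has an even number of neighbours.

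Colour $D\setminus B$ by induction. Let $p(y)\in\mathbb F_2^{10r^2}$ record the parity of each colour in $N(y)\cap(D\setminus B)$. This vector depends linearly on the row of $y$ in the adjacency matrix with columns $D\setminus B$. The rows indexed by $V_t$ have rank at most $8r^2+r<10r^2$. Hence there is a colour $a$ whose unit vector $e_a$ differs from $p(y)$ for all $y\in V_t$. Give colour $a$ to all of $B$.

Let $y$ have a neighbour in $D$. If $|N(y)\cap B|$ is odd, then $y\in V_t$, and its new vector $p(y)+e_a$ is non-zero. If $|N(y)\cap B|$ is even, then $y$ has a neighbour in $D\setminus B$, because $B$ is independent in $\Gamma$. Its vector is then still $p(y)$, which is non-zero by induction.
\end{proof}

During the proof some vertices are detached from their parents, and we then \emph{mark} them. Marks are permanent, $v_0$ is never marked, and \emph{every brood contains at most one marked vertex}. A \emph{star system} on a set $X\subseteq V(G)$ is a family of pairwise disjoint, possibly empty, sets $S_x\subseteq N(x)\setminus X$, indexed by $x\in X$, such that for every $y\in S_x$:
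\begin{itemize}
\item if $y$ is unmarked, then $y\in P_x$;
\item if $y$ is marked, then $x$ is the first neighbour of $y$ in $X$.
\end{itemize}
For distinct $x,x'\in X$, we say that $x$ \emph{touches} $x'$ if an edge joins $S_x$ to $S_{x'}\cup\{x'\}$.

\begin{lemma}\label{lem:order}
For every star system on $X$ there are a linear order $\prec$ on $X$ and a map $\psi\colon X\to[21r]$ such that each $x\in X$ touches fewer than $21r$ vertices $x'\succ x$, and all of these satisfy $\psi(x')\ne\psi(x)$.
\end{lemma}

\begin{proof}
Put $T_x=T(x,S_x)$. If $T_x$ crosses $t$, then so does $T(x,\{y\})$ for some $y\in S_x$. If $y$ is unmarked, then $T(x,P_x)$ crosses $t$, which allows at most $3r$ choices of $x$. If $y$ is marked and lies in $V_t$, then $\pi(y)$ crosses $t$, and hence so does the subtree of the brood of $y$. This allows at most $3r$ choices of $y$, and thus of $x$. If $y$ is marked and lies outside $V_t$, then $x$ is its first neighbour in $X\cap V_t$, which allows at most $r$ choices. So the subtrees $T_x$ have congestion at most $7r$.

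Let $\prec$ and $\psi$ be the order and the partition given by Observation~\ref{obs:congestion}. It suffices to show that if $x$ touches $x'$ and $T_x\cap T_{x'}=\emptyset$, then $x'\prec x$. By~\eqref{eq:meet}, no edge joins $S_x$ to $S_{x'}$, so some $y\in S_x$ is adjacent to $x'$. The node $\lca(y,x')$ lies in $T_x$. The subtree $T_{x'}$ avoids this node and contains its descendant $x'$, so it lies strictly below it. Thus the top of $T_{x'}$ is deeper than the top of $T_x$.
\end{proof}

The following lemma is our tool for deleting odd subgraphs. It corrects parities by means of private neighbours, a device familiar from the search for large odd subgraphs~\cite{Scott92,FK}.

\begin{lemma}\label{lem:delete}
Consider a star system on $X$, with $\prec$ and $\psi$ as in Lemma~\ref{lem:order}, and let $D\subseteq X$. For $x\in X$ put
\[
D_x=\{d\in D:\psi(d)=\psi(x)\},\qquad S'_x=\{y\in S_x:N(y)\cap D_x\ne\emptyset\}.
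\]
Suppose that for each $x\in D$ we are given $y_x\in S_x$ with $N(y_x)\cap D_x=\{x\}$. Then there is a set $Z\subseteq\{y_x:x\in D\}$ such that $\bigl(D\cup\bigcup_{x\in X}S'_x\bigr)\setminus Z$ induces a $420r^3$-odd colourable graph.
\end{lemma}

\begin{proof}
We use a separate set of $20r^2$ colours for each value of $\psi$. Fix one value, and restrict $X$ and $D$ to the vertices that have it. Now no edge joins two different sets $S_x$, and no vertex of $S_x$ has a neighbour $d\succ x$ in $D$.

Take $\phi\colon D\to[10r^2]$ from Lemma~\ref{lem:see}, and give each $d\in D$ the colour $(\phi(d),0)$. For $y\in S'_x$, let $\phi(y)$ be a value that occurs an odd number of times in $N(y)\cap D$. For $x\in D$ we have $S'_x=S_x$ and $\phi(y_x)=\phi(x)$.

We treat the vertices $x\in X$ in decreasing order of $\prec$. If $x\in D$, we first decide whether $y_x\in Z$, as explained below. Then, for each $a\in[10r^2]$, we split
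\[
S_{x,a}=\{y\in S'_x\setminus Z:\phi(y)=a\}
\]
into a set inducing an even subgraph, coloured $(a,0)$, and a set inducing an odd subgraph, coloured $(a,1)$. A vertex of the first set has an even number of neighbours of its colour in $S_x$, and an odd number in $D$. A vertex of the second set has an odd number in $S_x$, and none in $D$. Neither has any other neighbour of its colour, so both have odd degree in their class.

It remains to make the decision for $x\in D$. Let $a=\phi(x)$. The vertex $x$ has no neighbour in $S_{x'}$ for $x'\prec x$, so all its neighbours of colour $(a,0)$ outside $S_x$ are already known. It is adjacent to all of $S_x$, and the number of vertices of $S_x$ that receive colour $(a,0)$ is congruent to $|S_{x,a}|$ modulo $2$. Putting $y_x$ in $Z$ changes this parity. So one of the two decisions gives $x$ odd degree in its class.
\end{proof}

We can now deal with one level. In the next lemma, $X$ and $Y$ represent the two deepest levels and $W$ represents the rest of the graph.

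\begin{lemma}\label{lem:level}
Consider a star system on $X$, let $Y=\bigcup_{x\in X}S_x$, and let $W\subseteq V(G)\setminus(X\cup Y)$. Suppose that no brood contains both a marked vertex and an unmarked vertex of $Y$. After marking at most one unmarked vertex of $Y$ in each brood, we can partition $X\cup Y$ into a set $U$, sets $X^*\subseteq X$ and $Y^*\subseteq Y$, and sets $Q_x\subseteq Y\cap N(x)$ for $x\in X^*$, so that:
\begin{enumerate}[label=(\alph*)]
\item $G[U]$ is $2070r^4$-odd colourable;
\item every vertex of $Y^*$ is marked and has a neighbour in $W$;
\item each $Q_x$ has even size, and its unmarked vertices belong to $P_x$;
\item every vertex of $W\cup X\cup Y$ with a neighbour in $Q_x$ lies in $U\cup Q_x\cup\{x\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $U$ in rounds $0,1,\dots,r$ and a final round, using new colours each time.

\medskip
\noindent\emph{Round $0$.}
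Take $\prec$ and $\psi$ from Lemma~\ref{lem:order}. We construct $D\subseteq X$ by going through $X$ in increasing order. We put $x$ in $D$ if some $y\in S_x$ has
\begin{itemize}
\item no neighbour $d\prec x$ in $D$ with $\psi(d)=\psi(x)$, and
\item a neighbour $x'\prec x$ in $X\setminus D$.
\end{itemize}
In that case we let $y_x$ be such a vertex. By Lemma~\ref{lem:order}, $y_x$ has no neighbour $d\succ x$ with $\psi(d)=\psi(x)$. So Lemma~\ref{lem:delete} applies. We put the set it provides in $U$, and we mark the vertices of the exceptional set $Z$. This creates at most one new mark in $P_x$ for each $x\in D$, and no other new mark.

Let $X_1=X\setminus D$, and let $M_1$ be the set of marked vertices of $Y\setminus U$. Each of them has a neighbour in $X_1$. For $x\in X_1$, let $B_x\subseteq P_x$ be the set of unmarked vertices of $S_x\setminus S'_x$. The sets $B_x$ and $M_1$ partition $Y\setminus U$. Since $x$ was not put in $D$, no vertex of $B_x$ has a neighbour $x'\prec x$ in $X_1$. Lemma~\ref{lem:order} therefore gives
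\begin{equation}\label{eq:body}
\text{fewer than $21r$ vertices of $X_1\setminus\{x\}$ have a neighbour in $B_x$.}
\end{equation}

\medskip
\noindent\emph{Round $j$, for $j=1,\dots,r$.}
At the start of this round, the vertices of $(X\cup Y)\setminus U$ are partitioned into a set $X_j\subseteq X_1$, the sets $B_x$ with $x\in X_j$, and a set $M_j\subseteq M_1$. Every vertex of $M_j$ has a neighbour in $X_j$. Let $A_j$ consist of the vertices of $M_j$ with at least two neighbours in $X_j$. For $x\in X_j$ put
\[
h_j(x)=\lca\bigl(\{x\}\cup(N(x)\cap A_j)\bigr).
\]
Start with $D^j=X_j$, and go through its vertices by non-increasing depth of $h_j$. Discard a vertex whenever every vertex of $A_j$ keeps a neighbour in $D^j$. If $x$ is not discarded, then at that moment it is the only neighbour in $D^j$ of some vertex $y^j_x\in A_j$. All other neighbours of $y^j_x$ in $X_j$ were discarded earlier. So the final set $D^j$ satisfies
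\begin{equation}\label{eq:private}
\begin{gathered}
N(y^j_x)\cap D^j=\{x\},\quad\text{and}\\
\text{$h_j(x')$ is at least as deep as $h_j(x)$ for all $x'\in N(y^j_x)\cap X_j$.}
\end{gathered}
\end{equation}

Form a star system on $D^j$ by assigning to $x$ the set $B_x$ and all vertices of $M_j$ whose first neighbour in $D^j$ is $x$. Apply Lemma~\ref{lem:delete} to this system, with $D=D^j$ and the vertices $y^j_x$, and add the resulting set to $U$. Put $X_{j+1}=X_j\setminus D^j$ and $M_{j+1}=M_j\setminus U$.

A vertex of $M_{j+1}$ either has no neighbour in $D^j$ or is one of the vertices $y^j_x$. In both cases it has a neighbour in $X_{j+1}$. Since every vertex of $A_j$ has a neighbour in $D^j$, we also obtain
\begin{equation}\label{eq:nested}
A_{j+1}\subseteq\{y^j_x:x\in D^j\}\subseteq A_j,
\end{equation}
where $A_{r+1}$ is defined in the same way as $A_1,\dots,A_r$.

\begin{claim}\label{cl:degree}
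Every vertex of $X_{r+1}$ has at most $9r$ neighbours in $A_{r+1}$.
\end{claim}

\begin{claimproof}
Let $y,y'\in A_{r+1}$ be neighbours of $x\in X_{r+1}$, and let $t=\lca(N[y])$. We show that $y'\in V_t$. Suppose otherwise, and fix $j\in[r]$. By~\eqref{eq:nested}, we have $y=y^j_{x_j}$ for some $x_j\in D^j$. Both $x$ and $x_j$ are neighbours of $y$, so they lie in $V_t$. As $y'\in A_j\setminus V_t$, the node $h_j(x)$ is a proper ancestor of $t$. By~\eqref{eq:private}, so is $h_j(x_j)$. Hence $x_j$ has a neighbour $z_j\in A_j\setminus V_t$.

Put $x_{r+1}=x$ and $z_{r+1}=y'$. For $i<j\le r+1$, the inclusions~\eqref{eq:nested} give $z_j=y^i_d$ for some $d\in D^i$. Here $d\ne x_i$, because $z_j\ne y$. So $x_iz_j\notin E(G)$ by~\eqref{eq:private}. The $r+1$ pairs $x_j,z_j$ now contradict Observation~\ref{obs:rank}(a).

Thus $y'\in V_t$, which means that $\lca(y,y')\in\pi(y)$. By symmetry $\lca(y,y')\in\pi(y')$. The paths $\pi(y)$ with $y\in N(x)\cap A_{r+1}$ therefore intersect pairwise, and by the Helly property of subtrees they have a common node. The vertices $y$ are marked, so they lie in distinct broods, and their paths have congestion at most $3r$. By Observation~\ref{obs:congestion} there are at most $9r$ of them.
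\end{claimproof}

\noindent\emph{The final round.}
For $x\in X_{r+1}$, let $F_x$ consist of $B_x$ and the vertices of $M_{r+1}$ whose first neighbour in $X_{r+1}$ is $x$. These sets form a star system that covers $Y\setminus U$. Let $\Gamma$ be the graph on $X_{r+1}$ in which two vertices are adjacent if one touches the other in this system.

We orient $\Gamma$ with out-degrees at most $51r$, using one witnessing edge of $G$ for each edge $xx'$. If the witness joins $F_x$ to $F_{x'}$, we orient $xx'$ forwards in the order given by Lemma~\ref{lem:order}. This contributes at most $21r$ to each out-degree. If it joins $B_x$ to $x'$, we orient from $x$ to $x'$, which contributes at most $21r$ by~\eqref{eq:body}. If it joins a marked vertex $y\in F_x$ to $x'$, then $y\in A_{r+1}$. We orient from $x'$ to $x$, which contributes at most $9r$ by Claim~\ref{cl:degree}.

Take a maximal matching in the subgraph of $\Gamma$ induced by the vertices $x$ with $|F_x|$ even. We form \emph{bundles}, each a disjoint union of at most three odd stars, as follows.
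\begin{itemize}
\item If $|F_x|$ is odd, then $\{x\}\cup F_x$ is a bundle.
\item If $xx'$ is in the matching, then $\{x,x'\}\cup F_x\cup F_{x'}$ is a bundle. To split it, assume by symmetry that $y\in F_x$ is adjacent to $z\in F_{x'}\cup\{x'\}$. If $z=x'$, move $y$ to the star of $x'$. Otherwise take $y$ and $z$ out of their stars, and let $\{y,z\}$ be a third star.
\item If $|F_x|$ is even, $x$ is unmatched, and some $y\in F_x$ has a neighbour in $W$, then we mark one such $y$ and put it in $Y^*$. The set $\{x\}\cup(F_x\setminus\{y\})$ is a bundle.
\end{itemize}
Every other $x\in X_{r+1}$ goes into $X^*$, with $Q_x=F_x$. We add all bundles to $U$.

A new mark in this round lies in $P_x$ for some $x\in X_{r+1}$, and such a brood received no mark in round $0$. So each brood still has at most one mark. Properties (b) and (c) hold by construction. The unmatched vertices $x$ with $|F_x|$ even are independent in $\Gamma$, and no vertex of a set $Q_x$ has a neighbour in $W$. This gives (d).

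Contracting the matching turns $\Gamma$ into a graph that can be oriented with out-degrees at most $102r$. A proper colouring of this graph divides the bundles into $204r+1$ families. An edge between two bundles of one family has both ends in $X_{r+1}$, so it joins two centres. Divide the stars of each family into three subfamilies, each with at most one star from every bundle, and apply Lemma~\ref{lem:easy}(b). The bundles then use at most $6(204r+1)\le1230r$ colours. In total, $U$ uses at most $420r^3(r+1)+1230r\le2070r^4$ colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The \emph{generation} of a vertex is its distance from $v_0$ in the spanning tree of Lemma~\ref{lem:tree}. Let $g$ be the largest generation. We maintain a set $R$ of remaining vertices, each of which has a \emph{level}. Initially $R=V(G)$, nothing is marked, and the level of each vertex is its generation. We perform steps $i=g-1,g-2,\dots,0$, and the following holds at the start of step $i$.
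\begin{enumerate}[label=(I\arabic*)]
\item All levels are at most $i+1$, and $R$ contains all vertices of generation at most $i$.
\item The level of an unmarked vertex of $R$ is its generation. A marked vertex of $R$ has a neighbour in $R$ whose level is smaller by one.
\item Marked vertices have generation at least $i+2$, and each brood contains at most one.
\end{enumerate}

In step $i$, let $W$, $X$ and $Y$ consist of the vertices of $R$ whose level is less than $i$, equal to $i$ and equal to $i+1$, respectively. Assign each unmarked vertex of $Y$ to its parent, and each marked vertex of $Y$ to its first neighbour in $X$. By (I1)--(I3), this is a star system on $X$ to which Lemma~\ref{lem:level} applies. Write $U_i$ for the resulting set $U$. We call each non-empty set $Q_x$ a \emph{pendant set} and say that $x$ \emph{holds} it. Replace $R$ by $W\cup X^*\cup Y^*$. For each $y\in Y^*$, choose a neighbour in $W$, and reset the level of $y$ to one more than the level of that neighbour. Then (I1)--(I3) hold with $i-1$ in place of $i$.

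In step $0$ we have $W=\emptyset$ and $X=\{v_0\}$, so afterwards $R\subseteq\{v_0\}$. The sets $U_i$, the pendant sets and $V(G)$ all have even size. Hence $R$ ends up empty, and the sets $U_i$ and the pendant sets partition $V(G)$.

Join two vertices of $U_i$ if they are adjacent in $G$ or belong to the same brood, and call the vertex sets of the resulting components \emph{clusters}. A cluster is a union of components of $G[U_i]$, so it induces a $2070r^4$-odd colourable graph. The \emph{unit} of a cluster is the smallest set that contains the cluster and contains every pendant set held by one of its members. The holder of a pendant set leaves $R$ strictly later than the set itself. Therefore the units partition $V(G)$.

\begin{claim}\label{cl:unit}
Every unit induces a $2070r^4$-odd colourable graph.
\end{claim}

\begin{claimproof}
Start from the cluster, and add the pendant sets of the unit one at a time, in the reverse order of their creation. When $Q_x$ is added, its holder $x$ is already present. Suppose that $Q_x$ was created in step $i$. Every vertex already present belonged to $R$ at the start of that step and does not lie in $U_i$. By Lemma~\ref{lem:level}(d), only $x$ among them has a neighbour in $Q_x$. So Lemma~\ref{lem:easy}(a) extends the colouring to $Q_x$.
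\end{claimproof}

\begin{claim}\label{cl:four}
Every brood meets at most four units.
\end{claim}

\begin{claimproof}
Let the vertices of $P_x$ have generation $j$. Those that are never marked keep level $j$. Each of them ends in $U_j$, in $U_{j-1}$, or in a pendant set created in step $j-1$. By Lemma~\ref{lem:level}(c), this pendant set can only be the one held by $x$. Each of $P_x\cap U_j$ and $P_x\cap U_{j-1}$ lies within one cluster. This accounts for three units, and the marked vertex of $P_x$, if there is one, for a fourth.
\end{claimproof}

Associate the subtree $T(x,P_x)$ with every vertex of $P_x$, and associate $T(v_0,P_{v_0})$ with $v_0$ as well. The subtree associated with $v$ contains $\pi(v)$. By~\eqref{eq:meet}, the subtrees associated with adjacent vertices intersect. For a unit $C$, let $T_C$ be the union of the subtrees associated with its vertices. The definitions of clusters and units show that $T_C$ is connected. Moreover, if $T_C$ and $T_{C'}$ are disjoint, then no edge joins $C$ to $C'$.

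By Claim~\ref{cl:four}, and allowing for $v_0$, each subtree $T(x,P_x)$ is used by at most five units. So the subtrees $T_C$ have congestion at most $15r$. Observation~\ref{obs:congestion} divides the units into $45r$ families with no edge between two units of the same family. Give each family its own $2070r^4$ colours and apply Claim~\ref{cl:unit}. We obtain $\chiodd(G)\le93150r^5\le(10r)^5$.
\end{proof}

Given a decomposition of width $w$, the algorithm of Belmonte and Sau~\cite{BS} decides $k$-odd colourability in time $2^{O(kw)}n^{O(1)}$. A decomposition of width at most $3\rw(G)+1$ can be found in time $2^{O(\rw(G))}n^{O(1)}$~\cite{OS}. Trying $k=1,2,\dots$ in turn settles the second part of Question~\ref{q:main}.

\begin{corollary}
The odd chromatic number of an $n$-vertex graph of rank-width $r$ can be computed in time $2^{O(r^6)}n^{O(1)}$.
\end{corollary}

\section{Graphs of bounded star chromatic number}\label{sec:star}

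We now turn to sparse graphs. A \emph{star colouring} is a proper colouring in which every path on four vertices receives at least three colours, and $\chis(G)$ is the least number of colours in such a colouring.

\begin{theorem}\label{thm:star}
If all components of $G$ have even order, then $\chiodd(G)\le8\chis(G)^2$.
\end{theorem}

The proof starts from a partition into odd induced trees, whose existence is due to Scott~\cite{Scott01}; the extremal choice used below is as in~\cite{CLZ}. To colour the trees we use a theorem of Seb\H{o}.

\begin{theorem}[Seb\H{o}~\cite{Sebo}]\label{thm:sebo}
Let $G'$ be a connected bipartite graph with edge weights in $\{-1,1\}$ and no cycle of negative weight. Fix a vertex $x_0$, and let $\lambda(v)$ be the least weight of a path from $x_0$ to $v$. Then $|\lambda(u)-\lambda(v)|=1$ for every edge $uv$. Moreover, for every integer $h$, each component of $G'[\{v:\lambda(v)\le h\}]$ is left by at most one negative edge.
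\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $G$ be connected and let $\sigma$ be a star colouring with $s$ colours. Call a neighbour $u$ of $v$ \emph{solitary for $v$} if no other neighbour of $v$ has colour $\sigma(u)$. Each vertex has at most $s-1$ solitary neighbours. On every edge, one end is solitary for the other, since otherwise some path on four vertices would have two colours.

As $G$ is connected and of even order, it has a spanning odd subgraph. Choose one, $F$, with as few edges as possible. No cycle has more than half of its edges in $F$, since taking the symmetric difference would then decrease $|E(F)|$. In particular, the components of $F$ are induced trees of $G$. It suffices to colour these trees with $8s^2$ colours so that trees joined by an edge of $G$ get different colours.

Let $G'$ be the $1$-subdivision of $G$. Give weight $-1$ to both halves of each edge of $F$, and weight $1$ to all other edges. Apply Theorem~\ref{thm:sebo} with $x_0\in V(G)$, and call $\lambda(v)$ the \emph{height} of $v$. Vertices of $G$ have even height, and subdivision vertices have odd height. A \emph{piece of height $h$} is a component of $G'[\{v:\lambda(v)\le h\}]$. Pieces of different heights are regarded as distinct.

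From now on, a \emph{tree} is a subdivided component of $F$. By Theorem~\ref{thm:sebo}, each vertex has at most one higher neighbour in its tree. So every tree has a unique highest vertex, its \emph{peak}, and heights decrease along paths leading away from the peak. If the peak has height $h$, then the piece of height $h$ that contains the tree is its \emph{home}.

The colour of a tree is a pair. Its first coordinate is a label in $[4]$ given to its home. We label the pieces of height at most $\max\lambda+2$ by decreasing height, choosing arbitrary labels above height $\max\lambda$. For any other piece $H$, of height $h$, let $H_1$ and $H_2$ be the pieces of heights $h+1$ and $h+2$ that contain it. At most one tree has an edge leaving $H_2$, and the home of such a tree is already labelled. Give $H$ a label different from those of $H_1$, $H_2$ and that home.

Consider distinct trees $Q$ and $Q'$, with peaks of heights $h\le h'$. Let $uu'\in E(G)$ with $u\in Q$ and $u'\in Q'$, and let $m$ be the vertex subdividing this edge. Let $H$ be the home of $Q$. The path $(u,m,u')$ lies in $H_2$. If $h'=h+1$, then it even lies in $H_1$, which is therefore the home of $Q'$. If $h'=h+2$, then the home of $Q'$ is $H_2$. If $h'>h+2$, then $Q'$ has an edge leaving $H_2$. So the first coordinates differ whenever $h<h'$.

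It remains to separate trees whose peaks have the same height $h$, using a second coordinate with $2s^2$ values. No piece of height $h-1$ meets two such trees, since both would have an edge leaving it. Hence one of $u,m,u'$ has height at least $h$.

Suppose that $h$ is odd. Then $u$ and $u'$ have height $h-1$. Each tree under consideration has exactly two vertices of this height, because its peak is a subdivision vertex. Direct the pair from $Q$ to $Q'$ if $u'$ is solitary for $u$, and the other way otherwise. The out-degrees are at most $2(s-1)$, so $4s-3\le2s^2$ values suffice.

Suppose that $h$ is even. First separate the trees by the colour of their peaks under $\sigma$, and assume that $Q$ and $Q'$ are not yet separated. One of $u,u'$ has height $h$, say $u'$, and it is the peak of $Q'$. As $\sigma$ is proper, $u$ is not the peak of $Q$. So $u$ has height $h-2$ and is adjacent in $G$ to both peaks. Then $u'$ is not solitary for $u$, and hence $u$ is solitary for $u'$. Direct the pair from $Q'$ to $Q$. The out-degrees are at most $s-1$, so $s(2s-1)\le2s^2$ values suffice in total.
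\end{proof}

\begin{corollary}\label{cor:monotone}
For a class $\mathcal G$ closed under subgraphs, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\mathcal G$ has bounded odd chromatic number;
\item the graphs whose $1$-subdivisions belong to $\mathcal G$ have bounded chromatic number;
\item $\mathcal G$ has bounded star chromatic number.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:star} shows that (iii) implies (i). Suppose that $\mathcal G$ contains the $1$-subdivision of a connected graph $H$ with $\chi(H)\ge3$. By deleting an edge of a cycle if necessary, we make $|V(H)|+|E(H)|$ even, keep $H$ connected, and lower $\chi(H)$ by at most one. An odd colouring of the $1$-subdivision then restricts to a proper colouring of $H$. Hence (i) implies (ii).

Dvo\v{r}\'ak~\cite{Dvorak} proved that, for every $c$, each graph of sufficiently large acyclic chromatic number contains as a subgraph the $1$-subdivision of a graph of chromatic number at least $c$. A graph of acyclic chromatic number $a$ has star chromatic number at most $a(2a-1)$~\cite{ACKKR}. Hence (ii) implies (iii).
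\end{proof}

Classes of bounded expansion have bounded star chromatic number~\cite{NOdM}, so they all have bounded odd chromatic number.

\section{Line graphs}\label{sec:line}

It was noted in~\cite{BHKM} that each class of an odd colouring of the line graph $L(H)$ forms a bipartite subgraph of $H$. This already forces unboundedly many colours, and the resulting bound has the right order.

\begin{proposition}\label{prop:line}
Let $H$ be a graph with at least one edge, in which every component has an even number of edges. Then
\[
\log_2\chi(H)\le\chiodd(L(H))\le6\lceil16\log_2\chi(H)\rceil .
\]
\end{proposition}

\begin{proof}
The edges of a subgraph $H'$ induce an odd subgraph of $L(H)$ exactly when $d_{H'}(u)+d_{H'}(v)$ is odd for every $uv\in E(H')$. Given an odd colouring of $L(H)$ with $k$ classes, the parities of the $k$ degrees of each vertex therefore define a proper colouring of $H$ with $2^k$ colours.

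For the upper bound, fix a proper colouring of $H$ with $q=\chi(H)$ colours and let $m=\lceil16\log_2q\rceil$. Since $q^3(7/8)^m<1$, a random choice gives sets $C_1,\dots,C_m$ of colours with the following property: whenever $b\notin\{a,c\}$, some $C_i$ contains $b$ and neither $a$ nor $c$.

Connected claw-free graphs of even order have perfect matchings~\cite{Sumner}, so $E(H)$ decomposes into paths with two edges. Assign each path to an index $i$ such that $C_i$ contains the colour of its middle vertex but not the colours of its ends. For a fixed $i$, regard the assigned paths as edges between their ends. They form a loopless multigraph, and the edges of any such multigraph can be partitioned into six sets in each of which every degree is odd or zero~\cite{LPS}. In the subgraph of $H$ corresponding to one of these sets, every edge joins a middle vertex, of even degree, to an end, of odd degree. This gives an odd colouring of $L(H)$ with $6m$ colours.
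\end{proof}

\section{Conclusion}

We have bounded the odd chromatic number polynomially in both the rank-width and the star chromatic number. We do not know the best exponent in Theorem~\ref{thm:main}. The $1$-subdivision of $K_r$ has rank-width at most $r$ and, when its order is even, needs $r$ colours. So the exponent lies between $1$ and $5$.

Corollary~\ref{cor:monotone} classifies the classes closed under subgraphs, but the classification of hereditary classes remains open. Proposition~\ref{prop:line} shows that further obstructions appear there, even among claw-free graphs.

A natural next case is bounded merge-width, which includes bounded rank-width, bounded expansion and bounded twin-width. Such graphs have partitions into sets of small weak diameter with a sparse quotient~\cite{DDGNPT}, which might replace Lemma~\ref{lem:tree}. Our argument does not extend directly, since both Claim~\ref{cl:degree} and the colouring of the units depend on the tree $T$. We nevertheless expect the conclusion to hold.

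\begin{conjecture}
Every class of bounded merge-width has bounded odd chromatic number.
\end{conjecture}

\end{document}
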